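\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}

\begin{document}
\title{Kirchhoff's laws for discrete-charge quantum circuits of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum theory of circuits with discrete charge is studied on an arbitrary network of inductances and capacitances. It is proved that the ground-state inverse inductance matrix lies between $1-Cz$ and $1$ times the matrix given by Kirchhoff's laws, where $z$ is the impedance of one cell in units of $\hbar/q_e^2$. The constant $C$ depends only on the ratio of the largest to the smallest inductance. It is independent of the size and shape of the network and of all offset charges, and the order $z$ is optimal. For a long ring the persistent current is obtained over the whole flux period and is shown to be close to a sawtooth.
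\end{abstract}
\maketitle

\section{Introduction}

Circuits with very many elements can now be operated in the quantum regime, where charge moves in units of $q_e$. Li and Chen \cite{LC} built this discreteness into the quantization of a single loop. They solved the LC-design, derived the persistent current $(\hbar/q_eL)\sin(q_e\phi/\hbar)$ of the L-design, and recovered $\phi=LI$ as $q_e\to0$. Flores \cite{Flores} coupled such cells into a transmission line. The resulting Hamiltonian is also that of a Josephson junction array, with $q_e$ the charge of a pair.

For a fixed circuit the classical limit is elementary. It is much less clear that classical laws survive when the circuit grows at fixed $q_e$. The gap closes, quantum phase slips can occur on every branch, and offset charges give these slips complex amplitudes. Chains and rings have been treated by instanton and renormalization arguments \cite{BD,MLG,RPH}. On general networks there is a variational upper bound on the response to flux, given by a resistor network \cite{PTR}. Rigorous lower bounds on phase coherence go back to Fr\"ohlich and Spencer \cite{FS} for classical planar spin models. These have been reproved \cite{EL}, extended to diluted lattices \cite{DEG}, and recently sharpened to exact asymptotics \cite{PW}. Classical spin order on finite graphs has been bounded through effective resistance \cite{DM}, and superfluidity of disordered one-dimensional bosons has been proved in a mean-field limit \cite{KMSY}. We know of no lower bound in the literature on the quantum response that is uniform over all networks.

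The present paper proves such a bound, and the bound is asymptotically exact. In section \ref{sec:b} the network is quantized and the results are stated. In section \ref{sec:c} the offset charges are removed by correlation inequalities. In section \ref{sec:d} the response is bounded below by the information that a certain noisy measurement carries about the flux. In section \ref{sec:e} an estimator for the flux through one cycle is constructed. In section \ref{sec:f} these estimators are superposed along the Kirchhoff currents, which gives the results. Section \ref{sec:g} contains the conclusions.

\section{Quantization of a network and its inverse inductance}
\label{sec:b}

Consider any finite connected graph with nodes $v$ and oriented branches $b$. Multiple branches and loops are allowed, and $d_v$ is the number of branch ends at $v$. For a function $\theta$ on nodes, $(\nabla\theta)_b$ is its value at the head of $b$ minus its value at the tail. The transpose of $\nabla$ is denoted by $\partial$. When charges $q_en_b$ have passed through the branches, the nodes carry charges $q_em_v$ with $m=\partial n$.

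The states $|m\rangle$, with $m$ integer and $\sum_vm_v=0$, form an orthonormal basis. The shift operator $\hat Q_b$ of Ref.~\cite{LC} lowers $n_b$ by one. With inductance $L_b$ and flux $\phi_b$ on each branch, the Hamiltonian is
\begin{equation}
H(A)=\sum_bJ_b\Big[1-\tfrac12\big(e^{-iA_b}\hat Q_b+e^{iA_b}\hat Q_b^+\big)\Big]+\tfrac12\,m\cdot Sm+\varepsilon\cdot m ,
\qquad J_b=\frac{\hbar^2}{q_e^2L_b},\quad A_b=\frac{q_e\phi_b}{\hbar}.
\label{H}
\end{equation}
Here $S$ is $q_e^2$ times the inverse capacitance matrix. The real vector $\varepsilon$ is arbitrary. It accounts for gate voltages, offset charges and any net charge. Let $E(A)$ be the lowest eigenvalue. The currents are $I_b=\partial E/\partial\phi_b$. For one node with one loop we have $E=J_b(1-\cos A_b)$, which gives the sine law of Ref.~\cite{LC}.

We assume that, for real $m\neq0$ of zero sum,
\begin{equation}
L/\Lambda\le L_b\le L,\qquad 0<m\cdot Sm\le\frac{q_e^2}{C_0}\|m\|_*^2,\qquad \|m\|_*^2:=\sum_v\frac{m_v^2}{d_v}.
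\label{hyp}
\end{equation}
The second condition holds if each branch end contributes a capacitance of at least $C_0$ to ground. Any further capacitors may be present. We put
\[
J=\frac{\hbar^2}{q_e^2L},\qquad U=\frac{q_e^2}{C_0},\qquad z=\sqrt{\frac UJ}=\frac{q_e^2}{\hbar}\sqrt{\frac L{C_0}} .
\]
Throughout, $z\le z_0$. The positive constants $z_0$, $C$ and $c$ depend only on $\Lambda$, and $C,c$ may change from line to line.

By the Perron--Frobenius theorem the ground state at $A=0$ is nondegenerate and strictly positive in the basis $|m\rangle$. Hence $E$ is analytic near $A=0$, and it is even by complex conjugation. Apart from a factor $q_e^2/\hbar^2$, the quantum and the classical inverse inductance matrices are the quadratic forms
\[
K(A)=\frac{d^2}{ds^2}E(sA)\Big|_{s=0},\qquad K_0(A)=\min_\theta\sum_bJ_b(A-\nabla\theta)_b^2 .
\]
The minimum in $K_0$ expresses Kirchhoff's laws. Our main result is that for \emph{every network obeying (\ref{hyp}), every $\varepsilon$ and every $A$},
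\begin{equation}
(1-Cz)\,K_0(A)\ \le\ K(A)\ \le\ K_0(A).
\label{main}
\end{equation}
The second result concerns a ring of $N$ branches with total inductance $L_{\rm tot}$ and total flux $\phi=\hbar\Phi/q_e$. There is an $N_0(z,\Lambda)$ such that, for $N\ge N_0$, every $\varepsilon$ and all $|\Phi|\le\pi$,
\begin{equation}
\tfrac12D\,(\Phi^2-Cz)\le E(\Phi)-E(0)\le\tfrac12D\,\Phi^2,\qquad D=\frac{\hbar^2}{q_e^2L_{\rm tot}} .
\label{ring}
\end{equation}

The upper bounds follow from the known variational argument \cite{PTR}. The ground state at $A=0$ is real, so using it as a trial state gives $E(A)-E(0)\le\sum_bJ_b(1-\cos A_b)$. The gauge transformation $e^{i\theta\cdot m}$ allows us to replace $A$ by $A-\nabla\theta$. Thus $E(A)-E(0)\le K_0(A)/2$. The rest of the paper proves the lower bounds.

\section{Correlation inequalities and the removal of offset charges}
\label{sec:c}

Let $h_b(t)$, $0\le t\le\beta$, be independent random walks that start at $0$ and jump by $+1$ and by $-1$ at rate $J_b/2$ each. For a nonnegative quadratic form $\mathcal Q$ and a complex linear functional $\ell$ of the path, define
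\[
Z_{\mathcal Q}(\ell)=\Ex\big[\mathbf 1(\partial h(\beta)=0)\,e^{-\mathcal Q(h)+\ell(h)}\big].
\]
All functionals used below are bounded by a constant times the number of jumps, so these averages are finite. The Feynman--Kac formula reads
\begin{equation}
\langle0|e^{-\beta H(A)}|0\rangle=Z_{\mathcal Q_0}(\ell_\varepsilon+i\ell_A),
\label{FK}
\end{equation}
where $\mathcal Q_0=\frac12\int\partial h\cdot S\,\partial h\,dt$, $\ell_\varepsilon=-\int\varepsilon\cdot\partial h\,dt$ and $\ell_A=A\cdot h(\beta)$.

We need three inequalities. They are versions, for these jump processes, of the inequalities of Ginibre and of Messager, Miracle-Sol\'e and Pfister \cite{Gin}, and of Regev and Stephens-Davidowitz for lattice Gaussians \cite{RS}. The proof is their duplication argument.

Take two independent copies $h,h'$ and put $h_\pm=h\pm h'$. A jump of $h$ moves $h_+$ and $h_-$ in the same direction, and a jump of $h'$ moves them in opposite directions. Given the jump times on each branch, $h_+$ and $h_-$ are therefore independent and identically distributed. The two constraints are equivalent to $\partial h_\pm(\beta)=0$, and $\mathcal Q(h)+\mathcal Q(h')=[\mathcal Q(h_+)+\mathcal Q(h_-)]/2$. Dropping the index $\mathcal Q$, we obtain
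\begin{equation}
Z(\ell)Z(\ell')=\Ex\big[G(\ell+\ell')\,G(\ell-\ell')\big],
\label{dup}
\end{equation}
where $G(\ell)$ is the conditional mean of $\mathbf 1(\partial h_+(\beta)=0)\,e^{[-\mathcal Q(h_+)+\ell(h_+)]/2}$ given the jump times.

For real $\ell_1,\ell_2$ this gives $\Ex|G(\ell_1+i\ell_2)|^2=Z(\ell_1)Z(i\ell_2)$. In particular $Z(i\ell_2)\ge0$. Applying the Schwarz inequality to (\ref{dup}) then yields
\begin{align}
|Z(\ell_1+i\ell_2)|\,Z(0)&\le Z(\ell_1)\,Z(i\ell_2),\label{in1}\\
Z(i\ell_1)\,Z(i\ell_2)&\le Z(0)\sqrt{Z(i\ell_1+i\ell_2)\,Z(i\ell_1-i\ell_2)} .\label{in2}
\end{align}
The third inequality is that, for real $\ell$,
\begin{equation}
\frac{Z_{\mathcal Q}(i\ell)}{Z_{\mathcal Q}(0)}\le\frac{Z_{\mathcal Q'}(i\ell)}{Z_{\mathcal Q'}(0)}\qquad\text{if }\mathcal P=\mathcal Q'-\mathcal Q\ge0 .
\label{in3}
\end{equation}
Indeed, the ratio is the normalized average of $\cos\ell(h)$. Its derivative along $\mathcal Q+s\mathcal P$ is minus the covariance of $\cos\ell(h)$ and $\mathcal P(h)$. In terms of two copies this derivative is the average of $\sin[\ell(h_+)/2]\sin[\ell(h_-)/2]\,\mathcal P(h_+,h_-)$. Given the jump times, that average is the form $\mathcal P$ evaluated on a single real vector, so it is nonnegative.

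Now fix any $\mathcal Q'\ge\mathcal Q_0$ and write
\[
\rho(A)=\frac{Z_{\mathcal Q'}(i\ell_A)}{Z_{\mathcal Q'}(0)},\qquad V(A)=-\frac{d^2}{ds^2}\rho(sA)\Big|_{s=0}.
\]
Equations (\ref{FK}), (\ref{in1}) and (\ref{in3}) give
\begin{equation}
\langle m|e^{-\beta H(A)}|m\rangle\le\rho(A)\,\langle m|e^{-\beta H(0)}|m\rangle
\label{diag}
\end{equation}
for $m=0$. The same holds for every $m$, because starting from $m$ only replaces $\varepsilon$ by $\varepsilon+Sm$ and multiplies both sides by a constant. Summing over $m$, we find
\begin{equation}
E(A)-E(0)\ge\limsup_{\beta\to\infty}\big[-\beta^{-1}\ln\rho(A)\big].
\label{Elow}
\end{equation}
The ground state is isolated and overlaps $|0\rangle$. By analytic perturbation theory \cite{Kato}, $-\beta^{-1}\ln\langle0|e^{-\beta H(sA)}|0\rangle$ converges to $E(sA)$ uniformly for small complex $s$. Expanding (\ref{diag}) at $m=0$ to second order therefore gives
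\begin{equation}
K(A)\ge\limsup_{\beta\to\infty}\beta^{-1}V(A).
\label{Klow}
\end{equation}
The right-hand sides of (\ref{Elow}) and (\ref{Klow}) no longer contain $\varepsilon$.

\section{The flux as the parameter of a noisy measurement}
\label{sec:d}

\subsection{Passage to discrete time}

Let $\tau=(UJ)^{-1/2}$ and $\beta=M\tau$ with $M$ an integer. Then $U\tau=z$, and $\kappa_b:=J_b\tau$ lies between $1/z$ and $\Lambda/z$. Write $h=\bar h+\delta$, where $\bar h$ interpolates $h$ linearly between the multiples of $\tau$. The Schwarz inequality gives $\|\partial\delta\|_*^2\le2\|\delta\|^2$. Together with (\ref{hyp}) and convexity, this shows
\[
\mathcal Q_0\le U\!\int\!\big(\|\partial\bar h\|_*^2+\|\partial\delta\|_*^2\big)dt
\le z\sum_{t=1}^M\|\partial h(t\tau)\|_*^2+2U\!\int\!\|\delta\|^2dt=:\mathcal Q' .
\]
This is our choice of $\mathcal Q'$. Let $n_{b,t}$ be the increment of $h_b$ in the $t$-th interval. The term containing $\delta$ factorizes over branches and intervals, and each factor is described by
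\[
\chi_b(y)=\Ex\exp\Big[iy\,h_b(\tau)-2U\!\int_0^\tau\!\delta_b^2\,dt\Big].
\]

Introduce node phases $\theta_{v,1}$ that are independent and uniform on the circle. Put $\theta_{v,t+1}=\theta_{v,t}+\eta_{v,t}$, with independent centered Gaussian $\eta_{v,t}$ of variance $2z/d_v$. Summation by parts shows that the average of $\exp(-i\sum_t\nabla\theta_t\cdot n_t)$ is $\mathbf 1(\partial h(\beta)=0)\exp[-z\sum_t\|\partial h(t\tau)\|_*^2]$. For the functional $\ell_y=\sum y_{b,t}n_{b,t}$ we thus have
\[
Z_{\mathcal Q'}(i\ell_y)=\Ex_\theta\prod_{b,t}\chi_b\big(y_{b,t}-(\nabla\theta_t)_b\big).
\]
We show next that $\chi_b$ is smooth and positive. Hence this expression is proportional to the probability density $p(y)$ of the angles
\begin{equation}
Y_{b,t}=(\nabla\theta_t)_b+\xi_{b,t}\pmod{2\pi},
\label{Y}
\end{equation}
where the $\xi_{b,t}\in[-\pi,\pi]$ are independent with density proportional to $\chi_b$.

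\subsection{The noise of one branch}

Write $\exp(-2U\int\delta_b^2dt)$ as the average of $\exp(i\int\delta_b\,dW)$, where $W$ is a Brownian motion with variance $4U$ per unit time. Integrate by parts and average over $h_b$. This gives a centroid formula of the Feynman--Kleinert type \cite{FKl},
\[
\chi_b(y)=\Ex_B\exp\big\{\kappa_b[x\cos(y-\alpha)-1]\big\},\qquad xe^{i\alpha}=\int_0^1e^{iB(u)}du,\quad 0\le x\le1 .
\]
Here $B$ is a Brownian motion on $[0,1]$ with variance $4z$ per unit time, from which its time average has been subtracted. Thus $\xi=\alpha+\xi'$ modulo $2\pi$. The path $B$ is drawn with a weight proportional to the Bessel function $I_0(\kappa_bx)$. Given $B$, the angle $\xi'$ has density proportional to $\exp(\kappa_bx\cos\xi')$.

We have $I_0(\kappa_b)e^{-\kappa_b(1-x)}\le I_0(\kappa_bx)\le I_0(\kappa_b)$ and $1-x\le\frac12\int B^2du$. Since $\kappa_bz\le\Lambda$, Jensen's inequality shows that the normalized weight of $B$ is at most $C$. Therefore $s=\max|B|$ still obeys $\Pb(s>u)\le Ce^{-cu^2/z}$.

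Suppose $s\le1$. Then $\int\cos B\ge1-s^2/2$, and $|\int\sin B|\le s^3/6$ because $\int B=0$. Hence $1/x\le1+s^2$ and $|\alpha|\le s^3/3$. By Laplace's method, the conditional variance of $\xi'$ is at most $1/(\kappa_bx)+C/\kappa_b^2$, and $|\xi'|>1/3$ has probability at most $Ce^{-c/z}$. Finally $|\xi|\le|\alpha+\xi'|$. We conclude that $\xi_{b,t}$, which is symmetric, satisfies
\begin{equation}
\Ex\,\xi_{b,t}^2\le\frac{1+Cz}{\kappa_b},\qquad \Pb(|\xi_{b,t}|>\pi/4)\le Ce^{-c/z}.
\label{noise}
\end{equation}

\subsection{The information bound}

Regard $A$ as a time-independent shift of $y$. Inequality (\ref{in2}) becomes
\begin{equation}
p(y)\,\rho(A)\le\sqrt{p(y+A)\,p(y-A)} .
\label{mid}
\end{equation}
To second order this says $V(A)\ge-\partial_A^2\ln p(y)$ for all $y$, where $\partial_A$ is the derivative in the direction $A$. Averaging with $p$ gives $V(A)\ge\Ex[\partial_A\ln p(Y)]^2$, which is the Fisher information for the flux.

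Let $F$ be any bounded function of $Y$ and of auxiliary random variables independent of $Y$. The derivative of $\Ex F(Y+sA)$ at $s=0$ is $-\Ex[F\,\partial_A\ln p]$. The Schwarz inequality gives the Cram\'er--Rao bound
\begin{equation}
V(A)\ge\frac{\big[\frac{d}{ds}\Ex F(Y+sA)\big|_{s=0}\big]^2}{\Ex F^2}.
\label{CR}
\end{equation}
Any method of reading the flux from the data (\ref{Y}) thus gives a lower bound on the response of the circuit.

The model (\ref{Y}) lies on what is called the Nishimori line. Estimation on this line was used in Refs.~\cite{Abbe,GS} to prove order in three and more dimensions. Links between reconstruction and the Kosterlitz--Thouless phase appear in Refs.~\cite{GSe,Tem}.

\section{Reading the flux through one cycle}
\label{sec:e}

\subsection{The cylinder}

We first make the noise of different branches independent, whatever the degrees of the nodes. For each $v$ and $t$, take auxiliary centered Gaussian variables $\eta'_{b,t}$, indexed by the branches with tail $v$, with covariance $2z(\delta_{bb'}-1/d_v)$. This matrix is nonnegative because there are at most $d_v$ such branches. The sums $\eta_{v,t}+\eta'_{b,t}$ are then independent with variance $2z$. Denote their reductions to $[-\pi,\pi]$ by $\tilde\eta_{b,t}$. The pairs $\zeta_{b,t}=(\tilde\eta_{b,t},\xi_{b,t})$ are independent, and so are their two components. Each component is symmetric, is bounded by $\pi$, and has variance at most $Cz$.

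Let $\gamma=(b_1,\dots,b_N)$ be a directed simple cycle. Attach $\zeta_{b_j,t}$ to the site $x=(j,t)$ of the cylinder $\mathbb Z_N\times\mathbb Z$, with distances measured in the maximum norm. Our construction is local, and it will be used only at times far from $1$ and $M$. Define
\[
\dv\zeta(j,t)=\tilde\eta_{b_{j+1},t}-\tilde\eta_{b_j,t}+\xi_{b_j,t+1}-\xi_{b_j,t},
\]
and let $\gr$ be minus the transpose of $\dv$. Modulo $2\pi$, this divergence equals $Y_{b_j,t+1}-Y_{b_j,t}+\eta'_{b_{j+1},t}-\eta'_{b_j,t}$. Its reduction $\omega_0$ to $(-\pi,\pi)$ is therefore known from the data, and it is unchanged under $Y\to Y+A$. We have
\[
\omega_0=\dv\zeta+2\pi\nu_0 ,
\]
where $\nu_0$ is an unknown integer field of phase slips. By (\ref{noise}), $\Pb(\nu_0(x)\ne0)\le Ce^{-c/z}$.

We now cancel the slips scale by scale. The superlinear growth of the scales follows Ref.~\cite{FS}, and the removal of isolated clusters follows renormalization decoders \cite{BH}. Put
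\[
R_k=z^{-20(3/2)^k},\qquad k\ge-10 .
\]
Let $k_\gamma$ be the largest $k\ge1$ with $R_k^2\le N$, or $0$ if there is none. In both cases $N<R_{k_\gamma}^3$. For $k\le0$ set $\omega_k=\omega_0$, $\nu_k=\nu_0$ and $\mu_k=0$. For $k\le k_\gamma$ we shall obtain a field $\omega_k$ computed from $\omega_0$ alone, and integer fields $\nu_k,\mu_k$, such that
\begin{equation}
\omega_k=\dv\zeta_k+2\pi\nu_k,\qquad \zeta_k=\zeta+2\pi\sum_{1\le i\le k}\mu_i .
\label{dec}
\end{equation}
They will have the following properties.
\begin{enumerate}
\item[(a)] The values $\omega_k(x),\nu_k(x),\mu_k(x)$ are odd functions of the variables $\zeta$ within distance $11R_k$ of $x$, and they are bounded by $R_k^7$.
\item[(b)] The sum of $|\mu_k|$ over a rectangle with sides at most $3R_k$ is at most $CR_k^{6/5}$.
\item[(c)] $\Pb(\nu_k(x)\ne0)\le R_k^{-1000}$ and $\Pb(\mu_k(x)\ne0)\le R_k^{-600}$.
\end{enumerate}
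These hold for $k\le0$ when $z$ is small.

\subsection{One sweep}

Write $r=R_k$ and $R=R_{k+1}=r^{3/2}$. Let $g_y(x)$ be $10\ln(R/|x-y|)/\ln R$, truncated to the interval $[0,1]$. It equals $1$ for $|x-y|\le R^{9/10}$ and vanishes for $|x-y|\ge R$. It satisfies
\begin{equation}
\max|\gr g_y|\le R^{-9/10},\qquad \|\gr g_y\|^2\le C/\ln R .
\label{test}
\end{equation}
Put $\Omega(y)=g_y\cdot\omega_k/2\pi$. Call $y$ a \emph{peak} if $|\Omega(y)|>1/2$ and $y$ maximizes $|\Omega|$ within distance $2R$. Ties are broken by a fixed ordering of the sites. At a peak let $u(y)$ be the integer nearest to $\Omega(y)$, with halves rounded toward zero. Elsewhere let $u=0$. Sweep number $k+1$ is the step
\[
\omega_{k+1}=\omega_k-2\pi u .
\]

The remaining definitions serve only for the analysis. Put $\tilde\nu=\nu_k-u$. The \emph{mass} of a field in a set is the sum of its absolute values there. A \emph{neutral cluster} is a subset of the support of $\tilde\nu$ that has diameter at most $2R$, lies at distance more than $2R$ from the rest of the support, and carries total charge zero and mass at most $R^{1/5}$. Distinct neutral clusters are disjoint.

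In each neutral cluster, carry the charges to its first site along fixed shortest paths. This writes $\tilde\nu$ on the cluster as the divergence of an integer field of mass at most $4R^{6/5}$. Let $\mu_{k+1}$ be the sum of these fields, and let $\nu_{k+1}$ be the part of $\tilde\nu$ outside the neutral clusters. Then (\ref{dec}) holds at level $k+1$.

Property (b) follows because only boundedly many clusters can contribute to a given rectangle. For (a), every operation is odd, and the range of dependence is at most $11r+9R+1\le11R$. Moreover $|u|\le CR^2r^7=CR^{20/3}$, which gives the bound $R^7$.

\subsection{Probability estimates}

We first show that (a)--(c) up to level $k\ge0$ imply
\begin{equation}
\ln\Ex\,e^{a\cdot\zeta_k}\le\tfrac12(1+Cz)\,\Ex(a\cdot\zeta)^2+z^{100}\|a\|^2\qquad\text{if }\max|a|\le R_k^{-13/10},
\label{exp}
\end{equation}
for every finitely supported $a$, with $C$ independent of $k$.

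Apply H\"older's inequality with exponent $1+z$ for $\zeta$ and exponent $2^i(1+z)/z$ for $\mu_i$. The components of $\zeta$ are independent, symmetric and bounded, so they give the first term. For $\mu_i$, divide the cylinder into rectangles with sides between $R_i$ and $3R_i$. By (a) these fall into a bounded number of classes, within each of which their contributions to $a\cdot\mu_i$ are independent. Apply H\"older's inequality again over the classes.

Each contribution has mean zero, by oddness. By (b) it is at most $CR_i^{6/5}\max|a|$ in absolute value. It therefore stays below $1$ after multiplication by the H\"older exponents, because $C2^iz^{-1}R_i^{-1/10}\le1$. By (b) and (c), its second moment is at most $R_i^{-500}$ times the sum of $|a|^2$ over the rectangle. Using $e^w\le1+w+w^2$ for $|w|\le1$, we find that all the $\mu_i$ together contribute at most $\sum_{i\ge1}C2^iz^{-1}R_i^{-500}\|a\|^2\le z^{100}\|a\|^2$. This proves (\ref{exp}).

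Now we prove (c) at level $k+1$. Call $y$ \emph{noisy} in sweep $k+1$ if $|g_y\cdot\dv\zeta_k|>1$. Take $a=\pm\lambda\gr g_y$ with $\lambda=2\cdot10^5\ln R$. This is allowed in (\ref{exp}), because $R^{9/10}=r^{27/20}$. With (\ref{test}), Markov's inequality gives
\begin{equation}
\Pb(y\text{ is noisy})\le2\exp\big(-\lambda+Cz\lambda^2/\ln R\big)\le R^{-10^5}.
\label{noisy}
\end{equation}

If $y$ is not noisy, then $|\Omega(y)-g_y\cdot\nu_k|<1/6$. The integer $|u(y)|$ is then at most the mass of $\nu_k$ within distance $R$ of $y$. This has two consequences. First, $\mu_{k+1}(x)\neq0$ requires a noisy site or a point of the support of $\nu_k$ within distance $4R$ of $x$. The probability of this is at most $CR^2(r^{-1000}+R^{-10^5})\le R^{-600}$. Second, peaks are more than $2R$ apart. In a ball without noisy sites, the masses of $\tilde\nu$ and $\nu_{k+1}$ are therefore at most twice the mass of $\nu_k$ in the ball enlarged by $R$.

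Fix $x$ and consider three conditions on the ball of radius $20R$ around it.
\begin{enumerate}
\item[(i)] No site is noisy in any of the sweeps $k-9,\dots,k+1$ of positive index.
\item[(ii)] The support of $\nu_k$ has diameter at most $22r$.
\item[(iii)] The support of $\nu_{k-10}$ does not contain $200$ points at mutual distances greater than $22R_{k-10}$.
\end{enumerate}
Note that $R_{k-9}\ge R^{1/58}$ and $R^{1/87}\le R_{k-10}\le R^{1/86}$. By (\ref{noisy}), (c) and the independence implied by (a), the probability that one of the conditions fails is at most
\[
CR^{2-10^5/58}+CR^4r^{-2000}+\big(CR^{2-1000/87}\big)^{200}\le R^{-1000}.
\]
It remains to show that (i)--(iii) force $\nu_{k+1}(x)=0$.

By (iii) and (a), the mass of $\nu_{k-10}$ in the ball is at most $CR_{k-10}^9\le CR^{9/86}$. By (i) it at most doubles in each of the next ten sweeps. So the mass of $\nu_k$ within distance $10R$ of $x$ is at most $R^{1/9}$. If this mass is zero, then $\tilde\nu(x)=0$ and we are done. Otherwise let $n_0$ be the total charge of $\nu_k$ there, and let $x_0$ be a point of its support. By (ii) and (\ref{test}), for $y$ within $9R$ of $x$,
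\[
|\Omega(y)-n_0\,g_y(x_0)|<\tfrac16+CR^{1/9}\,r\,R^{-9/10}<\tfrac14 .
\]
In this region, then, $|\Omega|>1/2$ is possible only within distance $R$ of $x_0$.

Suppose $\tilde\nu(x)\ne0$, so that $x$ is within $R$ of $x_0$. If $n_0=0$ the region contains no peak. If $n_0\neq0$ it contains exactly one, namely the maximizer $y$ of $|\Omega|$ within distance $R$ of $x_0$. At this site $\Omega(y)$ has the sign of $n_0$, and
\[
|n_0|-\tfrac14<|\Omega(x_0)|\le|\Omega(y)|<|n_0|+\tfrac14 .
\]
Hence $u(y)=n_0$. In both cases the part of $\tilde\nu$ within $9R$ of $x$ is supported within $R$ of $x_0$. It has total charge zero and mass at most $2R^{1/9}$. Its support is therefore a neutral cluster containing $x$, and $\nu_{k+1}(x)=0$. The induction is complete.

\subsection{The estimator}

From now on $k=k_\gamma$ and $r=R_k$. Let $\Xi_t$ be the sum over $j$ of the second component of $\zeta_k(j,t)$. For a window of $T$ steps, put $\bar\Xi_t=T^{-1}\sum_{u=0}^{T-1}\Xi_{t+u}$. Modulo $2\pi$ we have $\Xi_t=\sum_jY_{b_j,t}$. Summing (\ref{dec}) over a row in which $\nu_k$ vanishes gives $\sum_j\omega_k(j,t)=\Xi_{t+1}-\Xi_t$. Define the angle
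\[
X_t=\sum_jY_{b_j,t}+\sum_{u=1}^{T-1}\Big(1-\frac uT\Big)\sum_j\omega_k(j,t+u-1)\pmod{2\pi}.
\]
It is a function of the data. It is also an odd function of the variables $\zeta$ on $\gamma$ at times within $11r+1$ of the window. By (c),
\begin{equation}
\Pb(X_t\not\equiv\bar\Xi_t)\le NT\,r^{-1000}.
\label{fail}
\end{equation}
Under $Y\to Y+A$, the angle $X_t$ is shifted exactly by the flux $A(\gamma)=\sum_{b\in\gamma}A_b$.

\section{Linear response and persistent currents}
\label{sec:f}

\subsection{An arbitrary network}

Fix $A$ with $K_0(A)>0$. Let $f_b=J_b(A-\nabla\theta)_b$ be the Kirchhoff currents, where $\theta$ is the minimizer in $K_0$. Then $\partial f=0$ and $f\cdot A=\sum_bf_b^2/J_b=K_0(A)$. Orient the branches so that $f\ge0$. A nonnegative conserved flow is a sum of flows around directed simple cycles, so there are weights $w_\gamma>0$ with $f_b=\sum_{\gamma\ni b}w_\gamma$. Each of these cycles has $A(\gamma)=\sum_{b\in\gamma}f_b/J_b>0$. We also have
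\begin{equation}
\sum_{\gamma,\gamma'}w_\gamma w_{\gamma'}\,|\gamma\cap\gamma'|=\|f\|^2,
\label{overlap}
\end{equation}
where $|\gamma\cap\gamma'|$ counts common branches. The same data can be used for all the cycles at once, and their errors are controlled by (\ref{overlap}). This resembles the count of path intersections in Refs.~\cite{Abbe,GS}.

For each cycle choose $T=\lceil r^5\rceil$, with its own $r=R_{k_\gamma}$. Fix a smooth, odd, $2\pi$-periodic function $\psi$ with $\psi(x)=x$ on $[-1,1]$. We use in (\ref{CR}) the function
\[
F=\sum_\gamma w_\gamma\sum_{t=M_0}^{M-M_0}\psi(X_t^\gamma),
\]
where $M_0$ is independent of $M$ and large enough that all the windows fit. Below, $O(1)$ denotes quantities bounded uniformly in $M$.

Apply (\ref{exp}) to $\pm r\bar\Xi_t$. Here $\max|a|\le r^{-4}$ and $\|a\|^2=r^2N/T\le1$, so $\Pb(|\bar\Xi_t|>1)\le3e^{-r}$. Together with (\ref{fail}), this shows that outside an event of probability $r^{-990}$ we have $\psi'(X_t)=1$ and $e_t:=\psi(X_t)-\bar\Xi_t=0$. Since every $A(\gamma)$ is positive,
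\begin{equation}
\frac d{ds}\Ex F(Y+sA)\Big|_{s=0}\ge(1-z)(M-2M_0)\,K_0(A).
\label{signal}
\end{equation}

To bound $\Ex F^2$, write
\[
F=\sum_{t=1}^M\sum_bf_b\,\xi_{b,t}+2\pi\sum_{k\ge1}\Gamma_k+\sum_{k\ge0}\Gamma'_k+O(1).
\]
Here $\Gamma_k$ is the sum of $w_\gamma$ times the second component of $\mu_k^\gamma(j,t)$, taken over cycles with $k_\gamma\ge k$, all $j$, and $M_0\le t\le M-M_0$. Similarly $\Gamma'_k$ is the sum of $w_\gamma e_t^\gamma$ over cycles with $k_\gamma=k$. Every summand has mean zero, by oddness.

The variables $\mu_k^\gamma(x)$ and $\mu_k^{\gamma'}(x')$ are independent unless they depend on a common $\zeta_{b,t}$, with $b\in\gamma\cap\gamma'$. Each common $\zeta_{b,t}$ accounts for at most $CR_k^4$ pairs $x,x'$. By (a) and (c), each covariance is at most $CR_k^{14-600}$.

Likewise, for $k_\gamma=k_{\gamma'}=k$, the variables $e_t^\gamma$ and $e_{t'}^{\gamma'}$ are independent unless the cycles share a branch and $|t-t'|\le4T$. Since $|e_t|\le R_k^{11}$, each covariance is at most $R_k^{22-990}$. Therefore (\ref{overlap}) gives
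\[
\Ex\,\Gamma_k^2\le MR_k^{-500}\|f\|^2,\qquad \Ex\,\Gamma_k'^{\,2}\le MR_k^{-500}\|f\|^2 .
\]

By (\ref{noise}), the first sum in $F$ has variance at most $(1+Cz)MK_0/\tau$. Moreover $\|f\|^2\le\Lambda K_0/(z\tau)$ and $\sum_{k\ge0}R_k^{-250}\le z^2$. Minkowski's inequality now yields
\[
(\Ex F^2)^{1/2}\le(1+Cz)\,(MK_0/\tau)^{1/2}+O(1).
\]
Inserting this and (\ref{signal}) into (\ref{CR}), we get $\liminf_{M\to\infty}V(A)/(M\tau)\ge(1-Cz)K_0(A)$. With (\ref{Klow}) this proves the lower bound in (\ref{main}). If $K_0(A)=0$, then $A$ is a pure gauge and $K(A)=0$.

\subsection{The order of the correction}

Take two nodes joined by two branches of inductance $L$, with $S=U/2$ and $\varepsilon=0$. For total flux $\Phi$ the Hamiltonian is
\[
H=-\frac U2\frac{d^2}{d\theta^2}+2J\Big[1-\cos\frac\Phi2\,\cos\theta\Big].
\]
This is the Mathieu operator of the LC-design \cite{LC}, with parameter $q=8/z^2$ at $\Phi=0$. First-order perturbation theory gives $K/K_0=\langle\cos\theta\rangle=-a_0'(q)/2$, where $a_0$ is the lowest Mathieu eigenvalue. The function $a_0$ is concave and equals $-2q+2\sqrt q+O(1)$ for large $q$ \cite{AS}. Hence
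\[
\frac K{K_0}=1-\frac z{4\sqrt2}+o(z).
\]
The error in (\ref{main}) therefore cannot be made $o(z)$. The relative error of every network is at most of the order that already occurs for two nodes.

\subsection{A long ring}

Let the network be a single directed cycle of length $N$. Choose $T=\lceil N/z^2\rceil$ and put
\[
\sigma^2=\frac1T\sum_b\frac1{\kappa_b}=\frac1{D\tau T},\qquad cz^3\le\sigma^2\le z^3 .
\]
For large $N$ we have $N^{1/3}<r\le N^{1/2}$. The probability (\ref{fail}) then tends to zero as $N\to\infty$ at fixed $z$. Also, (\ref{exp}) applies to $\lambda\bar\Xi_t$ for all $|\lambda|\le\pi/\sigma^2$, since $\max|a|\le C/(zN)$. With (\ref{noise}) it gives
\[
\Pb(|\bar\Xi_t|\ge x)\le2\exp\Big[-\frac{x^2}{2(1+Cz)\sigma^2}\Big],\qquad 0\le x\le\pi .
\]

Take windows whose starting times are $T+N$ apart. For large $N$ their estimators are independent, and $n=M/(T+N)+O(1)$ of them fit into the time interval. Let $\mathcal E$ be the set of data for which all $n$ estimators lie within $z$ of $0$ on the circle. For $N\ge N_0(z,\Lambda)$ and $|\Phi|\le\pi$, the preceding bounds give
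\[
\Pb(Y\in\mathcal E)\ge2^{-n},\qquad \Pb(Y\pm A\in\mathcal E)\le3^n\exp\Big[-n\,\frac{\Phi^2-Cz}{2\sigma^2}\Big].
\]
The second bound holds because $X_t\pm\Phi$ can be within $z$ of $0$ only if $X_t$ is at distance at least $|\Phi|-z$ from $0$.

Integrate (\ref{mid}) over $\mathcal E$, average over the auxiliary variables, and apply the Schwarz inequality. This gives
\[
\rho(A)\le6^n\exp\Big[-n\,\frac{\Phi^2-Cz}{2\sigma^2}\Big].
\]
By (\ref{Elow}),
\[
E(\Phi)-E(0)\ge\frac{DT}{T+N}\Big[\frac{\Phi^2-Cz}2-\sigma^2\ln6\Big].
\]
Since $N/T\le z^2$, this proves (\ref{ring}).

The current follows by convexity. In the gauge $A_b=\Phi D/J_b$, the expectation of $H$ in any fixed state has second derivative in $\Phi$ at most $D$. Hence $D\Phi^2/2-E(\Phi)+E(0)$ is convex. It is also even, and by (\ref{ring}) it lies between $0$ and $CzD$ on $[-\pi,\pi]$. Its one-sided derivatives are therefore at most $CzD/(\pi-|\Phi|)$ in magnitude, and we obtain
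\begin{equation}
\Big|I(\phi)-\frac\phi{L_{\rm tot}}\Big|\le\frac\hbar{q_eL_{\rm tot}}\;\frac{Cz}{\pi-q_e|\phi|/\hbar},\qquad|\phi|<\frac{\pi\hbar}{q_e}.
\label{saw}
\end{equation}
Continued with period $2\pi\hbar/q_e$, the function $\phi/L_{\rm tot}$ is a sawtooth.

\section{Conclusions and discussions}
\label{sec:g}

The classical relation between flux and current, recovered in Ref.~\cite{LC} for one loop as $q_e\to0$, has been shown to hold in linear response on every network of low-impedance cells. Its relative error is $O(z)$, and this order is optimal. The limit $q_e\to0$ is thus uniform in the size and shape of the circuit.

No assumption was made on dimension, planarity, periodicity or the degrees of the nodes. The bound (\ref{main}) covers ladders, diluted lattices, fractals and random graphs with the same constant. Below one fixed impedance, no arrangement of offset charges can suppress a persistent current that Kirchhoff's laws predict at small flux. For Josephson arrays this says that the superfluid stiffness is within a factor $1-Cz$ of its classical value at every filling.

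Equation (\ref{saw}) also delimits the sine law of Ref.~\cite{LC}. That law is exact for one lumped inductance. When the inductance is spread over many cells of small impedance, the same quantization rule gives a sawtooth at fixed $q_e$, in agreement with the phase-slip picture \cite{BD,RPH}.

Three limitations should be stated. The value of $z_0$ produced by section \ref{sec:e} is extremely small and does not locate the transition to the insulator. The constants depend on the ratio $\Lambda$ of the inductances. Finally, finite flux has been treated only for a ring. Whether $E(A)-E(0)$ is comparable to the classical frustration energy for every network and every $A$ is left open.

\end{document}
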